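\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}^{\infty}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\dres}{\operatorname{\mathcal D\mathcal R}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Links and dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Two basic topological invariants are attached to a normal, isolated complex singularity $(0\in X)$. One is its {\it link} $L(0\in X)$, a compact manifold. The other is the {\it dual complex} $\dres(0\in X)$, which records how the exceptional divisors of a resolution meet. Its homotopy type is independent of the resolution \cite{Ste, Thu, ABW, Pay}. Retracting onto the exceptional set and then collapsing its strata gives a map
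$$
\rho: L(0\in X)\to \dres(0\in X);
$$
see Definition \ref{rho.defn}.

Both spaces can be complicated. Every finitely presented group is the fundamental group of a link \cite{KK}. Every connected finite complex is, up to homotopy, the dual complex of a normal singularity \cite{Kol12}; see also \cite{Kol13, Kol14}. Koll\'ar asked for the precise relationship between the link of an isolated singularity and its dual complex \cite[4.3]{Kol12}. It is known that $\rho$ is surjective on $\pi_1$ and that $\rho^*$ identifies $H^*\bigl(\dres(0\in X),\Q\bigr)$ with the weight zero part of the cohomology of the link.

We answer two forms of this question. First we determine the fibrations over a finite complex to which $\rho$ can be lifted. If $P\to T$ is a fibration with simply connected fiber $F$, let $P_{\Q}\to T$ be the fibration obtained by replacing each fiber with its rationalization $F_{\Q}$. A section of $P_{\Q}\to T$ is called a {\it $\Q$-section} of $P\to T$.

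\begin{thm}\label{main.thm.1}
Let $T$ be a connected, finite cell complex and $P\to T$ a fibration whose fiber is simply connected with finitely generated homotopy groups. The following are equivalent.
\begin{enumerate}
\item There is a normal, isolated singularity $(0\in X)$ and a homotopy equivalence $\dres(0\in X)\simeq T$ such that $\rho:L(0\in X)\to T$ lifts to $P$.
\item $P\to T$ has a $\Q$-section.
\end{enumerate}
\end{thm}

There is no assumption on $\pi_1(T)$. The implication $(1)\Rightarrow(2)$ is a restriction that goes beyond the injectivity of $\rho^*$. For instance, if the dual complex is $S^4$, then $\rho$ does not factor through a degree 1 map $S^2\times S^2\to S^4$. The converse says that, once the rational obstructions vanish, all the others can be removed by choosing the singularity suitably.

Next we prescribe the map $\rho$ itself. Call a map {\it $k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We say that a fibration $P\to T$ is {\it realizable} if for every $k$ there is a normal, isolated singularity $(0\in X)$ and a homotopy commutative diagram
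$$
\begin{array}{ccc}
L(0\in X) & \longrightarrow & P\times \CP\\
\hphantom{\rho}\downarrow\rho && \downarrow\\
\dres(0\in X) & \simeq & T
\end{array}
$$
whose top arrow is $k$-connected.

\begin{thm}\label{main.thm.2}
Let $T$ be a connected, finite cell complex and $P\to T$ a fibration. Assume that the fiber $F$ is connected and has only finitely many nonzero homotopy groups, all of them finitely generated.
\begin{enumerate}
\item If the groups $\pi_i(F)$ are finite, then $P\to T$ is realizable.
\item If, for some $r\geq 1$, $\pi_i(F)=0$ unless $r<i\leq 2r$, then $P\to T$ is realizable iff it has a $\Q$-section.
\end{enumerate}
\end{thm}

Thus the torsion of the link and the torsion of the dual complex can be chosen independently. Here are three special cases of (\ref{main.thm.2}.1).

\begin{itemize}
\item Every simply connected, $\Q$-acyclic finite complex $T$ is the dual complex of a singularity whose link has the homotopy groups of $\CP$ up to any given degree. (Take for $P$ a highly connected cover of $T$.)
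\item For every $T$ and $m$ there is a singularity with dual complex $T$ such that $\rho^*$ is zero on $H^i(T,\Z/m)$ for all $i\geq 2$. (Take for $P$ the homotopy fiber of the map to a product of Eilenberg--MacLane spaces given by all these classes.)
\item For every $F$ as in (\ref{main.thm.2}.1), $F\times \CP$ is approximated by links of singularities with contractible dual complex. (Take $T$ to be a point.)
\end{itemize}

The restriction in Theorem \ref{main.thm.1} comes from Hodge theory. For simply connected links it is closely related to the mixed Hodge structure on homotopy constructed by Durfee and Hain \cite{DH}. To allow arbitrary fundamental groups, we work one stratum at a time and use the functorial splitting of the weight filtration, following Cirici and Horel \cite{CH}.

In the constructions of \cite{KK, Kol12} the strata are rational varieties. Here we replace them by varieties that approximate classifying spaces of groups, as in the Godeaux--Serre construction \cite{Ser} and its extension to reductive groups \cite{Tot}. The gluing data is a complex of groups $\CC$ over a finite poset $I$; see Definition \ref{cog.defn}. It has a classifying space $B\CC$ which maps to the order complex $|I|$. The geometric part of the proof is the following.

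\begin{thm}\label{main.thm.3}
Let $I$ be a finite poset with $|I|$ connected, and let $k\geq 2$. There is a number $d=d(I,k)$ with the following property. For every complex of groups $\CC$ over $I$ there is a normal, isolated singularity $(0\in X)$ and a homotopy equivalence $\dres(0\in X)\simeq |I|$ under which $\rho$ is homotopic to a composite
$$
L(0\in X)\to Z\to B\CC\times \CP\to |I|.
$$
Here $Z$ is a projective variety of dimension $\leq d$, the first two maps are $k$-connected and the last one is the projection.
\end{thm}

The topological part, Proposition \ref{tower.prop}, approximates fibrations by complexes of groups. It can be viewed as a relative form of a theorem of Ellis \cite{Ell}, which says that spaces $F$ as in (\ref{main.thm.2}.1) are classifying spaces of simplicial finite groups.

\begin{say}[Open problems]\label{open.questions}
These results fall short of a classification of all the maps $\rho$, in three ways.

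(\ref{open.questions}.1) The factor $\CP$ comes from an ample line bundle on $Z$, and our method cannot remove it. Is it needed? Already for $P=T=S^1$, are there links whose homotopy groups agree with those of a circle up to arbitrarily high degree?

(\ref{open.questions}.2) If $F$ has nontrivial rational homotopy outside the range in (\ref{main.thm.2}.2), a $\Q$-section should not be enough, since the weights also have to be compatible with Whitehead products. What are the right conditions?

(\ref{open.questions}.3) Our singularities have very large dimension and we do not control their canonical class. Which maps $\rho$ occur in a fixed dimension, or for log canonical singularities? In the log terminal case the dual complex is contractible \cite{dFKX}.
\end{say}

\begin{defn}[Nerve maps]\label{nerve.defn}
We use \cite{BK} for homotopy colimits. Let $I$ be a finite poset. An {\it $I$-cover} of a space $Z$ is a collection of subspaces $\{Z_i:i\in I\}$, either all open or all subcomplexes of a triangulation, such that for every $z\in Z$ there is an index $i(z)$ with
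$$
z\in Z_j\ \Longleftrightarrow\ j\geq i(z).
$$
Then $\hocolim_I Z_i\to Z$ is a weak equivalence. (For subcomplexes this follows by attaching the $Z_i$ one at a time; for open sets see \cite[A.3.1]{Lur}.) Composing its inverse with the projection to $|I|$ gives the {\it nerve map} $\nu_Z:Z\to |I|$.

Nerve maps are natural. That is, if $f:Z\to Z'$ is continuous, $\phi:I\to I'$ preserves the order and $f(Z_i)\subset Z'_{\phi(i)}$, then $\nu_{Z'}\circ f\simeq |\phi|\circ \nu_Z$.
\end{defn}

\begin{defn}[The map $\rho$]\label{rho.defn}
Varieties are over $\C$ and may be reducible. Isolated analytic singularities are algebraic, so we may assume that $X$ is a variety that is smooth outside $0$. Let $Y\to X$ be a projective resolution that is an isomorphism over $X\setminus\{0\}$ and whose fiber $E$ over $0$ is a simple normal crossing divisor.

A {\it stratum} of $E$ is a connected component of an intersection of irreducible components of $E$. Let $S$ be the set of strata, ordered by inclusion. Then $|S|$ is the barycentric subdivision of the dual complex of $E$, and the strata form an $S$-cover of $E$. If $N$ is a regular neighborhood of $E$, we define $\rho$ as the composite
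$$
L(0\in X)\simeq N\setminus E\subset N\simeq E\stackrel{\nu_E}{\longrightarrow} |S|.
$$

We also need the following case of the invariance of dual complexes; see \cite{ABW, Pay} or the embedded resolution formula in \cite{Bur}.

(\ref{rho.defn}.1) Let $\pi:Y'\to Y$ be a projective, birational morphism of smooth varieties and $W\subset Y$ a smooth, connected, closed subvariety. If $\pi^{-1}(W)$ is a simple normal crossing divisor, then its dual complex is contractible. Indeed, the homotopy type does not depend on $\pi$, and the blow-up of $W$ gives a single vertex.
\end{defn}

\begin{defn}[Complexes of groups]\label{cog.defn}
A {\it complex of groups} over a finite poset $I$ is a category $\CC$ with set of objects $I$ such that
\begin{enumerate}
\item the sets $\CC(i,j)$ are affine varieties and composition is algebraic,
\item $\CC(i,j)\neq\emptyset$ iff $i\leq j$, and
\item $G_j:=\CC(j,j)$ is a reductive group, possibly disconnected, which acts simply transitively on $\CC(i,j)$ for every $i\leq j$.
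\end{enumerate}
We call $\CC$ {\it finite} if all the $G_j$ are finite. An element of $\CC(i,j)$ determines a homomorphism $G_i\to G_j$. Unlike in \cite{Hae}, these homomorphisms need not be injective.

We use the Euclidean topology on the $\CC(i,j)$ to form the classifying space $B\CC$. The functor $\CC\to I$ gives a map $B\CC\to |I|$.
\end{defn}

We start with the restriction.

\begin{say}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{main.thm.1}]\label{hodge.say}
Keep the notation of (\ref{rho.defn}). Triangulate $Y$ so that the strata are subcomplexes, and let $N_W$ be the open star of a stratum $W$ in the barycentric subdivision. The sets $U_W:=N_W\setminus E$ form an $S$-cover of a punctured regular neighborhood of $E$, and its nerve map is $\rho$. Thus $\rho$ is the projection
$$
\hocolim_S U_W\to |S|.
$$

We view rational cochains $C^*(-,\Q)$ as commutative differential graded algebras, and work in the $\infty$-category of these. The key claim is the following.

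\medskip
(\ref{hodge.say}.1) {\it There is a map from the diagram of algebras $W\mapsto C^*(U_W,\Q)$ to the constant diagram $\Q$.}
\medskip

Let $j:Y\setminus E\to Y$ and $i_W:W\to Y$ be the inclusions. Since $Rj_*\Q$ is constructible with respect to the triangulation,
$$
C^*(U_W,\Q)\simeq R\Gamma\bigl(W, i_W^*Rj_*\Q\bigr),
$$
naturally in $W$. We use two general results.
\begin{itemize}
\item The derived categories of mixed Hodge modules have symmetric monoidal $\infty$-enhancements for which pull-backs are monoidal and push-forwards are their right adjoints, compatibly with passing to the underlying complexes of $\Q$-sheaves \cite[Sec.3]{Tub}.
\item The forgetful functor from rational mixed Hodge structures to $\Q$-vector spaces is isomorphic, as a symmetric monoidal functor, to $\oplus_w\operatorname{Gr}^W_w$ \cite[Secs.3--4]{CH}.
\end{itemize}
By the first, our diagram lifts to a diagram of commutative algebras in complexes of mixed Hodge structures. By the second, it lifts to a diagram of algebras with an extra grading by weight,
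$$
C^*(U_W,\Q)\simeq \oplus_{w}A_w(W).
$$

Let $E_J$ denote the intersection of a set $J$ of components of $E$, with $E_{\emptyset}=Y$. Then $R^bj_*\Q=\oplus_{|J|=b}\Q_{E_J}(-b)$, so there is a spectral sequence of mixed Hodge structures
$$
\oplus_{|J|=b}H^a(W\cap E_J,\Q)(-b)\ \Rightarrow\ H^{a+b}(U_W,\Q).
$$
Each $W\cap E_J$ is smooth and projective, hence the term on the left is pure of weight $a+2b$. There are no terms of negative weight, and the only one of weight $0$ is $H^0(W,\Q)=\Q$. So $A_w(W)$ is acyclic for $w<0$ and the unit $\Q\to A_0(W)$ is an equivalence. For algebras with nonnegative weights, the projection to weight $0$ is a natural algebra map. This proves (\ref{hodge.say}.1).

Now let $P\to |S|$ be a fibration as in the theorem, and let $F_W\simeq F$ be the part of $P$ over the contractible subcomplex $|S_{\leq W}|$. A lift of $\rho$ gives compatible maps
$$
U_W\simeq \hocolim_{W'\leq W}U_{W'}\to F_W.
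$$
By (\ref{hodge.say}.1) we get a map of diagrams $C^*(F_W,\Q)\to \Q$. Since $F_W$ is simply connected and of finite type, the space of algebra maps $C^*(F_W,\Q)\to\Q$ is naturally equivalent to $(F_W)_{\Q}$ \cite{BG}. We thus have a point in the homotopy limit of the $(F_W)_{\Q}$. This homotopy limit is the space of sections of $P_{\Q}\to |S|$. \qed
\end{say}

The proof of Theorem \ref{main.thm.3} rests on a relative version of the Godeaux--Serre construction. If $R\to\Lambda$ is a $(G\times \C^*)$-torsor, the identity character of $\C^*$ defines a line bundle on $\Lambda$. We call $R$ {\it ample} if this line bundle is ample.

\begin{lem}\label{gs.lem}
Let $G$ be a reductive group and $\Lambda$ a projective scheme, possibly empty, whose Zariski tangent spaces have dimension $\leq e$. Let $R\to \Lambda$ be an ample $(G\times\C^*)$-torsor and let $d>\max\{2e,1\}$. Then there is a smooth, connected, projective variety $Z$ of dimension $d$, a closed embedding $\Lambda\subset Z$ and an ample $(G\times\C^*)$-torsor $Q\to Z$ such that $Q|_{\Lambda}\cong R$ and $Q$ is $(d-1)$-connected.
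\end{lem}

Proof. Choose an embedding $G\subset \mathrm{SL}(W)$. A subscript on a representation of $G$ indicates the weight with which $\C^*$ acts on it. Fix $a\gg 1$ such that the vector bundle on $\Lambda$ associated to $W_a$ is globally generated and the line bundles associated to $\C_a$ and $\C_{a+1}$ are very ample. For every $m\gg1$, their sections give an equivariant morphism
$$
R\to V:=W_a^{\oplus m}\oplus \C_a^{\oplus m}\oplus \C_{a+1}^{\oplus m}.
$$
Its image lies in the open set $V^0$ where the $m$ vectors in the first summand span $W$ and the components in the other two summands are nonzero. The codimension of $V\setminus V^0$ is at least $m-\dim W+1$.

Set $M:=\operatorname{Proj}\C[V]^G$. The set $V^0$ is defined by the nonvanishing of homogeneous $G$-invariants, namely maximal minors and coordinates, so it is the preimage of an open set $M^0\subset M$. Since $a$ and $a+1$ are coprime, $G\times\C^*$ acts freely on $V^0$. The $G$-orbits in $V^0$ are closed in $V$ because $G\subset\mathrm{SL}(W)$. Hence $V^0\to M^0$ is a torsor and $M^0$ is smooth. The induced map $\Lambda\to M^0$ is a closed embedding, since its composite with the projection to $\PP(\C_a^{\oplus m})$ is one. The torsor $V^0$ pulls back to $R$.

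Let $n:=\dim M$. Choose $m$ so large that $V^0$ is $d$-connected and $M\setminus M^0$ has codimension $>d$. Embed $M$ into a projective space and let $Z$ be its intersection with $n-d$ general hypersurfaces of large degree containing $\Lambda$. Then $Z\subset M^0$, and $Z$ is smooth of dimension $d$ outside $\Lambda$ by Bertini's theorem.

Along $\Lambda$ we count as in \cite{AK}. At a point $z\in\Lambda$, the differentials of the equations of $\Lambda$ span a subspace of $T^*_zM$ of dimension $\geq n-e$. For $n-d$ vectors of this subspace, linear dependence has codimension $\geq d-e+1>\dim\Lambda$. So a general $Z$ is smooth along $\Lambda$ too.

For a general complete intersection of the same degrees, the inclusion into $M^0$ is $d$-connected, by the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM}. The smooth complete intersections contained in $M^0$ form a smooth, proper family over a connected base, so $Z\to M^0$ is also $d$-connected. Let $Q\subset V^0$ be the preimage of $Z$. It is an ample torsor and $Q\to V^0$ is $d$-connected. Thus $Q$ is $(d-1)$-connected. \qed

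\begin{prop}\label{arr.prop}
Let $I$ be a finite poset and $k\geq 2$. There is a $d=d(I,k)$ such that for every complex of groups $\CC$ over $I$ there are
\begin{enumerate}
\item a projective variety $Z$ of dimension $\leq d$,
\item an $I$-cover of $Z$ by smooth, connected, closed subvarieties $Z_i$ and
\item a $k$-connected map $Z\to B\CC\times\CP$ whose composite with the projection to $|I|$ is homotopic to $\nu_Z$.
\end{enumerate}
\end{prop}

Proof. Let $\CC^+$ be the complex of groups with $\CC^+(i,j)=\CC(i,j)\times\C^*$. Then $G_j^+=G_j\times\C^*$ and $B\CC^+\simeq B\CC\times\CP$. We construct an algebraic functor $j\mapsto Q_j$ from $\CC^+$ to varieties such that
\begin{itemize}
\item $Q_j$ is a $k$-connected, ample $G_j^+$-torsor over a smooth, projective variety $Z_j$, whose dimension $d_j$ depends only on $I$, $j$ and $k$, and
\item $\Lambda_j:=\operatorname{colim}_{i<j}Z_i\to Z_j$ is a closed embedding.
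\end{itemize}

{\it Step} 1 (Gluing). Call $J\subset I$ {\it closed} if $i\leq j\in J$ implies $i\in J$. Assume that the functor is defined over a closed set $J$. If $j\in J$ is maximal, then the colimit $Z_J$ of the $Z_i$ over $J$ is the push-out of
$$
Z_{J\setminus\{j\}}\leftarrow \Lambda_j\to Z_j.
$$
The push-out of two closed embeddings exists, contains both schemes as closed subschemes, and torsors on it are obtained by patching \cite{Fer}. By induction on $|J|$ we conclude that $Z_J$ is a proper variety and that $Z_{J'}\to Z_J$ is a closed embedding for every closed $J'\subset J$. Moreover, $Z_J$ is the disjoint union of the sets $Z_i\setminus\Lambda_i$, and a point of $Z_i\setminus \Lambda_i$ lies on $Z_j$ iff $j\geq i$. So the $Z_i$ form a $J$-cover. The line bundles on the $Z_i$ glue to a line bundle that is ample on every component, hence $Z_J$ is projective.

{\it Step} 2 (Tangent spaces). Let $z\in Z_i\setminus\Lambda_i$. We claim that the diagram of the completions at $z$ of the $Z_j$, for $i\leq j\in J$, is determined up to isomorphism by $i$ and the numbers $d_j$. Indeed, assume this for the indices below $j$. Then the completion of $\Lambda_j$ is determined, and any isomorphism between closed subschemes of two smooth formal germs of the same dimension extends to the germs. Therefore the dimensions of the tangent spaces of $Z_J$ are bounded in terms of $I$ and the $d_j$, independently of $\CC$.

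{\it Step} 3 (Induction). Let $j$ be minimal in $I\setminus J$. For $i<j$, the contracted product
$$
\CC^+(i,j)\times^{G_i^+}Q_i
$$
is a $G_j^+$-torsor over $Z_i$. For $i\leq i'<j$, composition in $\CC^+$ identifies it with the restriction of the corresponding torsor over $Z_{i'}$. These identifications are compatible, by associativity, so they define an ample $G_j^+$-torsor $R\to\Lambda_j$.

By Step 2 we can fix a number $d_j>k$, independent of $\CC$, for which Lemma \ref{gs.lem} applies to $R\to\Lambda_j$. We obtain $Q_j\to Z_j$, and the embedding $R\subset Q_j$ extends the functor to $J\cup\{j\}$. At the end set $Z:=Z_I$ and $d:=\max d_j$.

{\it Step} 4 (Homotopy type). Let $\CC^+_{\leq j}$ be the full subcategory on the objects $\leq j$. We have maps of $I$-diagrams
$$
Z_j\ \longleftarrow\ \hocolim_{\CC^+_{\leq j}}Q\ \longrightarrow\ B\CC^+_{\leq j}.
\eqno{(\ref{arr.prop}.4)}
$$
By (\ref{cog.defn}.3), a choice of one element in each $\CC^+(i,j)$ gives a left adjoint to the inclusion of the one-object category $G_j^+$ into $\CC^+_{\leq j}$. So (\ref{arr.prop}.4) is equivalent to
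$$
Z_j\ \longleftarrow\ EG_j^+\times^{G_j^+}Q_j\ \longrightarrow\ BG_j^+.
$$
The left arrow is an equivalence since $Q_j$ is a torsor. The right arrow has fiber $Q_j$, hence is $k$-connected. Homotopy colimits preserve $k$-connected maps, so we get a $k$-connected map
$$
Z\simeq \hocolim_IZ_j\to \hocolim_I B\CC^+_{\leq j}\simeq B\CC^+
$$
that commutes up to homotopy with the projections to $|I|$. \qed

\begin{say}[Proof of Theorem \ref{main.thm.3}]\label{contr.say}
Take $Z$ as in (\ref{arr.prop}); it is connected. We contract it to a point inside a smooth variety. The equations below are a variant of those in \cite{Kol11, Kol12}. There $Z$ is a divisor and the ambient variety is singular. Allowing $Z$ to have large codimension makes the ambient variety smooth.

Let $Z\subset\PP^N$ be defined by forms $f_1,\dots,f_r$ of the same degree $e$, where $rN>k$. Let $\mathbf{V}$ be the total space of $\mathcal O_{\PP^N}(-1)^{\oplus r(N+1)}$, with fiber coordinates $t_{ab}$. Define
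$$
Y:=\Bigl(f_a(x)=\textstyle{\sum}_{b=0}^N x_b^{e+1}t_{ab}\ :\ a=1,\dots,r\Bigr)\subset\mathbf V.
$$
Then $Y\to\PP^N$ is a bundle of affine spaces of dimension $rN$. So $Y$ is smooth and irreducible, and it meets the zero section exactly in $Z$.

The functions $x_ct_{ab}$ define a proper morphism from $\mathbf V$ to an affine space, which contracts the zero section and is an embedding elsewhere. Let $X$ be the normalization of the image of $Y$. Since $Z$ is connected, it is contracted to a single point $0\in X$, and $Y\setminus Z\cong X\setminus\{0\}$. Thus $(0\in X)$ is a normal, isolated singularity.

If $N_Z$ is a regular neighborhood of $Z$ in $Y$, then $L(0\in X)\simeq N_Z\setminus Z$. The codimension of $Z$ exceeds $k$, so by general position
$$
L(0\in X)\simeq N_Z\setminus Z\subset N_Z\simeq Z
$$
is $k$-connected.

It remains to identify the dual complex. Choose a log resolution $\pi:Y'\to Y$ of the ideals of all the $Z_i$ that is an isomorphism over $Y\setminus Z$. Then $E:=\pi^{-1}(Z)$ is a simple normal crossing divisor and each $E^i:=\pi^{-1}(Z_i)$ is a union of its components. Let $S$ be the poset of strata of $E$. For $W\in S$, let $\phi(W)$ be the smallest index $i$ such that $\pi(W)\subset Z_i$. It exists since $W$ is irreducible and the $Z_i$ form an $I$-cover. The map $\phi:S\to I$ preserves the order.

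The set $\phi^{-1}(I_{\leq i})$ consists of the strata of $E$ that are contained in $E^i$. Send each of them to the smallest stratum of $E^i$ containing it. This is a deformation retraction of $\phi^{-1}(I_{\leq i})$ onto the poset of strata of $E^i$, which is contractible by (\ref{rho.defn}.1). By Quillen's Theorem A \cite{Qui}, $|\phi|:|S|\to|I|$ is a homotopy equivalence.

Finally $|\phi|\circ\nu_E\simeq\nu_Z\circ\pi$ by (\ref{nerve.defn}). So $|\phi|\circ\rho$ is the composite of $L(0\in X)\to Z$ with $\nu_Z$, and we conclude by (\ref{arr.prop}.3). \qed
\end{say}

We now build complexes of groups, one stage of a Postnikov tower at a time. Chain complexes are graded homologically, and $H^1(-,h)$ denotes hypercohomology with coefficients in a complex $h$. If $h$ is a local system of chain complexes on a space $B$, then $H^1(B,h)$ classifies the torsors under the corresponding family of generalized Eilenberg--MacLane spaces; we call these {\it $h$-torsors}.

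Let $\Sigma_k$ be the set of nonempty subsets of $\{0,\dots,k\}$, ordered by reverse inclusion. Note that $|\Sigma_k|$ is a simplex and $\Sigma_0$ is a single point.

\begin{prop}\label{tower.prop}
Let $\CC$ be a finite complex of groups over $I$ and let $\XX\to B\CC$ be one of the following.
\begin{enumerate}
\item A fibration with fiber $K(M,n)$, where $M$ is a finite abelian group and $n\geq 1$.
\item An $h$-torsor whose class maps to $0$ in $H^1(B\CC,h\otimes\Q)$. Here $h$ is the pull-back of a local system of chain complexes on $|I|$ whose homology is bounded, finitely generated and zero in degrees $\leq 1$.
\end{enumerate}
Then for every $k\geq 0$ there is a complex of groups $\CC'$ over $I\times\Sigma_k$, a functor $\CC'\to\CC$ lifting the projection to $I$, and a $k$-connected map $B\CC'\to\XX$ over $B\CC$. In case {\rm (1)}, $\CC'$ is finite.
\end{prop}

Proof. {\it Step} 1 (Coefficients). In both cases we produce a bounded complex $K$ of functors from $\CC$ to diagonalizable groups, with $K_p=0$ for $p\leq 0$, and a class $c\in H^1(\CC,K)$.

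In case (1), let $K$ be the local system $M$ placed in degree $n$. Then $H^1(\CC,K)=H^{n+1}(B\CC,M)$, and $c$ is the Postnikov invariant of $\XX$.

In case (2), note that the integral incidence algebra of $I$ is noetherian and has finite global dimension. So $h$ is represented by a bounded complex of functors from $I$ to finitely generated free abelian groups, in degrees $\geq 2$. Set $K_p:=h_{p+1}\otimes\C^*$. By assumption, the class of $\XX$ is the Bockstein image of a class in $H^0(\CC,h\otimes\Q/\Z)$. Let $c\in H^1(\CC,K)$ be the image of the latter under $\Q/\Z\subset\C^*$.

{\it Step} 2 (A strict model of $\XX$). For an object $x$ of $\CC$, let $x\backslash\CC$ be the category of arrows with source $x$. Let $R(x)$ be the total complex of normalized cochains on $x\backslash\CC$ with coefficients in $K$, that is,
$$
R(x)_p:=\oplus_q\, C^q(x\backslash\CC,K_{p+q}).
$$
Since $\CC$ is finite and $K$ is bounded, these are diagonalizable groups, and they are finite in case (1). They are covariant in $x$. The category $x\backslash \CC$ has an initial object, so the natural map $K(x)\to R(x)$ is a chain homotopy equivalence. A cocycle representing $c$ restricts to cycles $c_x\in R(x)_{-1}$, and every morphism $x\to y$ sends $c_x$ to $c_y$.

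Let $C^*(\Delta^m)$ be the normalized cochain complex of the $m$-simplex. Set
$$
\begin{array}{rcl}
R^m(x)&:=&C^*(\Delta^m)\otimes R(x),\\[.5ex]
A_m(x)&:=&\bigl\{a\in R^m(x)_0: \partial a=1\otimes c_x\bigr\},\\[.5ex]
E_m(x)&:=&R^m(x)_1.
\end{array}
$$
The group $E_m(x)$ acts on the variety $A_m(x)$ by $a\mapsto a+\partial e$. Everything is functorial in $x$ and simplicial in $m$. We need three properties.

\medskip
(\ref{tower.prop}.3) {\it $A_m(x)$ is nonempty and $E_m(x)$ acts transitively on it.}
\medskip

This holds since $R^m(x)$ is homotopy equivalent to $K(x)$, which has no homology in degrees $-1$ and $0$.

\medskip
(\ref{tower.prop}.4) {\it $|E_\bullet(x)|$ is contractible.}
\medskip

Indeed, $E_\bullet(x)=\oplus_q C^q(\Delta^\bullet)\otimes R(x)_{q+1}$, and each simplicial abelian group $C^q(\Delta^\bullet)$ is simplicially contractible.

\medskip
(\ref{tower.prop}.5) {\it $\hocolim_{\CC}|A_\bullet|$ is equivalent to $\XX$ over $B\CC$.}
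\medskip

As a simplicial set, $A_\bullet(x)$ is the space of null-homotopies of $c_x$. So $x\mapsto A_\bullet(x)$ is the torsor classified by $c$, which settles case (1). In case (2) we realize using the Euclidean topology. The exponential sequence $\Z\to\C\to\C^*$ shows that the simplicial topological group associated to $K(x)$ realizes to the Eilenberg--MacLane space of $h(x)$. Under this identification $\Q/\Z\subset\C^*$ induces the Bockstein map. Hence $|A_\bullet|$ is the $h$-torsor whose class is that of $\XX$.

{\it Step} 3 (The new complex of groups). An element $s\in\Sigma_k$ is a face of $\Delta^k$, so $A_s(x)$ and $E_s(x)$ are functors on $\CC\times\Sigma_k$. Choose points $a_{x,s}\in A_s(x)$. For $s\supset s'$ define
$$
\CC'\bigl((x,s),(y,s')\bigr):=
\bigl\{(g,e)\in \CC(x,y)\times E_{s'}(y)\ :\ g(a_{x,s})|_{s'}+\partial e=a_{y,s'}\bigr\},
$$
and let there be no other morphisms. Composition is given by $(g',e')\circ(g,e)=(g'g,\,g'(e)+e')$, where $g'(e)$ is restricted to the appropriate face.

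By (\ref{tower.prop}.3), this set is nonempty whenever $x\leq y$. The automorphism group of $(y,s')$ is an extension of $G_y$ by the diagonalizable group $\ker\partial\subset E_{s'}(y)$. Given two morphisms $(g_1,e_1)$ and $(g_2,e_2)$ with the same source and target, write $g_2=ug_1$ with $u\in G_y$. Then $\bigl(u,e_2-u(e_1)\bigr)$ is the unique automorphism that carries the first to the second. So $\CC'$ is a complex of groups, and it is finite in case (1).

{\it Step} 4 (Its classifying space). Let $\mathcal B_m(x)$ be the classifying space of the action groupoid of $E_m(x)$ on $A_m(x)$. By (\ref{tower.prop}.3), this groupoid is equivalent to its full subcategory on one object. Thus $\CC'$ is equivalent to the Grothendieck construction of the diagram of these groupoids, and \cite{Tho} gives
$$
B\CC'\simeq \hocolim_{x\in\CC}\ \hocolim_{s\in\Sigma_k}\mathcal B_s(x).
$$
The homotopy colimit of a simplicial space over $\Sigma_k$ is the $k$-skeleton of its realization \cite[1.2.4.17]{Lur}. So the natural map
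$$
\hocolim_{s\in\Sigma_k}\mathcal B_s(x)\to|\mathcal B_\bullet(x)|
$$
is $k$-connected. Its target is the homotopy quotient of $|A_\bullet(x)|$ by $|E_\bullet(x)|$, which is naturally equivalent to $|A_\bullet(x)|$ by (\ref{tower.prop}.4). Now take the homotopy colimit over $\CC$ and use (\ref{tower.prop}.5). \qed

\medskip
In what follows we replace $T$ by a finite simplicial complex and let $I$ be its poset of simplices, so $|I|=T$.

\begin{say}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{main.thm.1}]
Let $P'$ be the homotopy fiber product of $P\to P_{\Q}$ and of the given section $T\to P_{\Q}$. It is enough to lift $\rho$ to $P'$.

The fiber $F'$ of $P'\to T$ is the homotopy fiber of $F\to F_{\Q}$. It is connected, and there are exact sequences
$$
0\to \pi_{i+1}(F)\otimes\Q/\Z\to\pi_i(F')\to \pi_i(F)_{\rm tors}\to 0.
$$
So each $\pi_i(F')$ is an abelian torsion group whose $m$-torsion subgroup is finite for every $m$. Let $T=P'_0\leftarrow P'_1\leftarrow\cdots$ be the fiberwise Postnikov tower.

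We claim that for every $n$ there is a finite complex of groups $\CC_n$ over the same poset $I$ and a map $B\CC_n\to P'_n$ over $T$. Start with $\CC_0=I$. The obstruction to lifting $B\CC_{n-1}\to P'_{n-1}$ to $P'_n$ is a class in $H^{n+1}\bigl(B\CC_{n-1},\pi_n(F')\bigr)$, with local coefficients. The nerve of $\CC_{n-1}$ has finitely many simplices in each dimension, so a representing cocycle takes its values in the $m$-torsion subgroup for some $m$. Apply (\ref{tower.prop}.1), with $k=0$, to the fibration defined by this cocycle. We get a finite complex of groups $\CC_n$ over $I\times\Sigma_0=I$ on which the obstruction vanishes. This proves the claim.

Let $d=d(I,2)$ and apply Theorem \ref{main.thm.3} to $\CC_{2d}$. It is essential here that $d$ does not depend on the complex of groups. We get a singularity with dual complex $T$ for which $\rho$ factors as
$$
L(0\in X)\to Z\to B\CC_{2d}\to P'_{2d}\to T.
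$$
The real dimension of $Z$ is at most $2d$ and $P'\to P'_{2d}$ is $(2d+1)$-connected. So $Z\to P'_{2d}$ lifts to $P'$, and therefore $\rho$ does too. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{main.thm.2}]\label{final.say}
Fix $k\geq 2$. By a {\it model} of $P\to T$ we mean a complex of groups $\CC$ over a finite poset $J$, a homotopy equivalence $|J|\simeq T$ and a $k$-connected map $B\CC\to P$ over $T$. By Theorem \ref{main.thm.3}, it is enough to find a model for every $k$.

\medskip
{\it Case} (1). We find a model with $\CC$ finite. Let $P_n$ be the stages of the fiberwise Postnikov tower. For a simplex $j\in I$, let $F_j\simeq F$ be its preimage in $P$ and pick a point $b_j\in F_j$. For $i\leq j$, let $\CC(i,j)$ be the set of homotopy classes of paths from $b_i$ to $b_j$ in $F_j$. This is a finite complex of groups. Its classifying space is the homotopy colimit of the fundamental groupoids of the $F_j$, which is $P_1$.

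Assume that $B\CC\to P_{n-1}$ is a finite model, where $n\geq 2$. Let $\XX\to B\CC$ be the pull-back of $P_n\to P_{n-1}$. Then $\XX\to P_n$ is $k$-connected, so (\ref{tower.prop}.1) gives a finite model of $P_n$. We are done since $P_n\simeq P$ for $n\gg1$.

\medskip
{\it Case} (2). If $P\to T$ is realizable, then $\rho$ lifts to $P$, so there is a $\Q$-section by (\ref{hodge.say}).

For the converse, we first write $P$ as a torsor. Let $\mathbb S$ be the sphere spectrum. For any space $F$, the homotopy fiber of $\Omega^\infty\Sigma^\infty_+F\to\Omega^\infty\mathbb S$ over the unit is a torsor under the infinite loop space of the fiber of $\Sigma^\infty_+F\to\mathbb S$. There is a natural map from $F$ to this torsor. If $F$ is $r$-connected, the map is $(2r+1)$-connected by Freudenthal's theorem.

Apply this to the fibers of $P\to T$ and truncate above degree $2r$. We find that $P$ is a torsor under $\Omega^\infty\psi$, where $\psi$ is a local system of spectra on $T$ with $\pi_i(\psi)=\pi_i(F)$. Let $\epsilon\in H^1(T,\psi)$ be its class. The existence of a $\Q$-section means that $\epsilon$ maps to $0$ in $H^1(T,\psi\otimes\Q)$.

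Let $H\Z$ be the Eilenberg--MacLane spectrum and set
$$
h:=\tau_{\geq 2}\Hom(H\Z,\psi).
$$
This is a local system of $H\Z$-modules, that is, of chain complexes. The spectrum $H\Z$ has finitely many cells in each dimension and $\psi$ has finitely many nonzero homotopy groups. So the homology of $h$ is bounded and finitely generated. For the same reason, since $\mathbb S\to H\Z$ is a rational equivalence, so is the induced map $h\to\psi$. Its cofiber $\bar\psi$ therefore has finite homotopy groups, which vanish outside the degrees $2,\dots,2r+1$.

Let $\bar P\to T$ be the torsor induced from $P$ along $\psi\to\bar\psi$. By Case (1), it has a finite model $B\CC\to\bar P$. The map $P\to\bar P$ is an $h$-torsor, and its class maps to the pull-back of $\epsilon$ under $h\to\psi$. Since $h\otimes\Q\simeq\psi\otimes\Q$, this class maps to $0$ in $H^1(\bar P,h\otimes\Q)$.

Thus (\ref{tower.prop}.2) applies to the pull-back $\XX\to B\CC$ of $P\to\bar P$. The composite $B\CC'\to\XX\to P$ is $k$-connected, so it is a model of $P\to T$. \qed
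\end{say}

\end{document}
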